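# No-go theorems for pairing and ferromagnetism in a normal spinor Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a three-dimensional spinor Bose gas can magnetize or pair before its atoms condense, as predicted by the random phase approximation with exchange (RPA-X). We prove that near degeneracy the Hartree-Fock-Bogoliubov (HFB) free energy of a dilute gas has at most one stable uncondensed state. This holds for any spin and any ratio of scattering lengths, and excludes all such phases within HFB theory. We then go beyond this approximation at both ends of the spin-1 stability range. For the quantum many-body Hamiltonian with purely antiferromagnetic interactions, pair condensation is absent throughout the stable range of chemical potential, at any coupling strength. At weak coupling the atoms condense instead, in the generalized sense, with a critical temperature shift proportional to the square root of the coupling. We obtain its exact coefficient. At the ferromagnetic end we exclude a normal ferromagnet in the classical-field description.

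*Introduction.—* A spinor condensate breaks gauge and spin-rotation symmetry together. If they could be broken separately, there would be a ferromagnet or a pair superfluid with no condensate of single atoms. For spin-1 atoms the short-range interaction is

$$H_{\rm int}=\frac12\int d\mathbf r\;:\!c_0\,n^2+c_2\,\mathbf S^2\!:\,,\tag{1}$$

where $n$ and $\mathbf S$ are the number and spin densities. Mean-field stability requires $c_0>0$ and $c_2>-c_0$. Using the RPA-X, Natu and Mueller [1] predicted a normal ferromagnet for $c_2<-c_0/3$ and a singlet pair condensate for $c_2>c_0/2$. Both set in above the ideal-gas transition, by a relative amount linear in the couplings.

Later work challenged phases of this type. Pairing in the attractive scalar gas is pre-empted by collapse [2]. Self-consistent calculations found a joint first-order transition in place of an intermediate phase for pseudospin-1/2 bosons [3] and two-component superconductors [4], as do large-$N$ theories in three dimensions [5]. Closest to our problem, How and Yip [6] showed that the spin-1 normal ferromagnet is unstable in Hartree-Fock theory. They considered $c_2<0$, with spin-diagonal self-energies and no pairing fields.

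These results are specific to each model. They also rest on approximations, and Gaussian approximations are uncontrolled where such order would appear [7]. A renormalization-group study left the existence of the normal ferromagnet open [8]. Here we settle the Gaussian problem for all spins and channels. We then give nonperturbative results where the predicted instabilities are strongest (Table I). Proofs are in the supplementary materials.

**Table I.** Uncondensed orders excluded in this work.

| Couplings | Treatment | Excluded |
|---|---|---|
| Dilute, any spin | HFB | Any broken symmetry |
| $c_0=0$, $c_2>0$ | Exact, quantum | Condensates of pairs or larger clusters |
| $c_2=-c_0$ | Exact, classical field | Ferromagnetism |

*Formalism.—* We set $\hbar=k_B=1$ and $\Lambda=\sqrt{2\pi/mT}$. The ideal spin-1 gas condenses at $n_c=3\zeta(3/2)/\Lambda^3$.

A uniform uncondensed HFB state is the thermal state of the kinetic energy plus $\frac12\int\phi^TM\phi$. Here $\phi$ lists the $d$ real components of the field, with $d=6$ for spin 1. The positive definite matrix $M$ contains all Hartree, exchange and pairing terms. We call a solution of the HFB equations *stable* if the Hessian of the grand potential density $\Omega$ is nonnegative.

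In units $T=2m=1$, a change of variable $X=M^{1/2}+O(M)$ gives

$$8\pi\Omega={\rm const}+\tfrac13\,{\rm tr}X^3+\tfrac12\langle X,\mathcal VX\rangle-\langle R,X\rangle+O(X^4),\tag{2}$$

with $\langle A,B\rangle={\rm tr}AB$. The map $\mathcal V$ is linear in the couplings, and $R$ contains the chemical potential $\mu$ and the Zeeman fields.

For spin 1 in zero field the normal state has $X=\kappa\mathbb 1$. To leading order the Hessian eigenvalues are $2\kappa+g/4\pi$, with $g=c_0+3c_2$ in the spin channel and $g=c_0-2c_2$ in the singlet pair channel. Their zeros are the RPA-X instabilities.

For the exact treatment of $c_0=0$ we give the interaction a finite range:

$$H_N=\sum_ih_i+\frac12\sum_{i,j}v(\mathbf r_i-\mathbf r_j)\,\mathbf S_i\cdot\mathbf S_j,\qquad h=-\frac{\nabla^2}{2m}+qS_z^2-\min(q,0).\tag{3}$$

The atoms occupy a cube of volume $V$ with hard walls, and $q$ is the quadratic Zeeman field. The potential $v$ is smooth, even and compactly supported, with Fourier transform $\hat v\ge0$ and $c_2=\hat v(0)>0$. The terms $i=j$ add $v(0)$ per atom and only fix the zero of $\mu$.

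Decoupling this interaction produces random spin rotations. In the Cartesian spin basis these are real matrices, so the resulting determinant is positive. Positive determinants underlie the QCD inequalities [9] and sign-free Monte Carlo methods, including recent ones for bosons [10]. We use this positivity to bound correlations.

*Results.—* We begin with the Gaussian theory.

**Theorem 1.** *There is $\delta>0$, depending only on $d$, such that the following holds when all scattering lengths are smaller than $\delta\Lambda$ in magnitude.*

*(i) For given $\mu$, $T$ and Zeeman fields, at most one uncondensed HFB solution with $\|M\|<\delta T$ is stable. It is invariant under every symmetry of the Hamiltonian.*

*(ii) If its Hessian has a zero mode, it is not a local minimum of $\Omega$.*

The instabilities of Ref. [1] lie at $\|M\|\sim(a/\Lambda)^2T$, with $a$ a scattering length, well inside this range. By (i), there is no uncondensed ferromagnetic, nematic, paired or mixed phase, even a metastable one. By (ii), equilibrium has already left the normal branch when an RPA-X line is reached.

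The reason is that Eq. (2) is nearly cubic. A broken symmetry would give two minima, and a nonconstant cubic has at most one minimum along any line. This observation appears in the optimization literature [11]. Our proof makes it stable against the quantum corrections.

We now turn to Eq. (3), for which the RPA-X predicts pairing. Let $\gamma^{(k)}$ be the grand-canonical $k$-body density matrix, with matrix elements $\langle\psi^\dagger\cdots\psi^\dagger\psi\cdots\psi\rangle$.

**Theorem 2.** *For any $v$, $T$ and $q$, the grand partition function of Eq. (3) diverges in large boxes if $\mu>0$. If $\mu<0$, then for every $V$ and $k$,*

$$\|\gamma^{(k)}\|\le k!\,\big(e^{-\mu/T}-1\big)^{-k}.\tag{4}$$

A pair condensate requires an eigenvalue of $\gamma^{(2)}$ of order $V$ [12]. The $(\mu,T)$ plane therefore contains no paired phase, whatever the spin or size of the pairs.

The next result identifies what happens instead. Take $q=0$, replace $v$ by $\epsilon v$, and let $\epsilon\to0$ at fixed $T$. Define

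$$\Sigma=\epsilon\int\frac{d^3k}{(2\pi)^3}\,\hat v(k)\coth\frac{k^2}{4mT}.$$

**Theorem 3.** *(i) The densities attained at $\mu<0$ have a supremum $n_*$ given by*

$$(n_c-n_*)\Lambda^3=6\sqrt{\pi\Sigma/T}+o(\sqrt\epsilon).\tag{5}$$

*(ii) There is $\bar n=n_*+o(\sqrt\epsilon)$ with the following property. In the canonical ensemble at any density $n>\bar n$, and for every $k_0>0$, the number of atoms in modes with wavenumber at most $k_0$ obeys*

$$\liminf_{V\to\infty}\langle N_{k\le k_0}\rangle/V\ge n-\bar n.\tag{6}$$

Equation (6) is single-particle condensation in the generalized sense [13], in the thermodynamic limit. At fixed density, Eq. (5) becomes

$$\frac{T_c-T_{\rm BEC}}{T_{\rm BEC}}\simeq\frac{4\sqrt\pi}{3\zeta(3/2)}\sqrt{\frac\Sigma T}\approx0.90\sqrt{\frac\Sigma T},\tag{7}$$

where $T_{\rm BEC}$ is the ideal-gas value. The RPA-X pairing window has width $O(\epsilon)$ around $T_{\rm BEC}$, so it lies entirely in the condensed region.

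For repulsive scalar gases a square-root shift is known as a rigorous upper bound [14], while the true shift is expected to be linear [15]. Here the square root is the actual behavior.

At the other end of the stability range, $c_2=-c_0$, Ref. [1] finds that ferromagnetism precedes condensation for all $q\le0$. We treat this case with a classical field $\psi$, keeping plane waves below an arbitrary cutoff and making no further approximation.

**Theorem 4.** *For $c_2=-c_0<0$ and $q\le0$, the classical-field partition function diverges if $\mu>0$. If $\mu<0$, each component of the total spin satisfies*

$$\langle(S^c_{\rm tot})^2\rangle\le2T^2\sum_{\mathbf k}\big(k^2/2m-\mu\big)^{-2}=O(V).\tag{8}$$

There is thus no ferromagnetic phase, at any coupling strength.

*Effects of a small $c_0$.—* Add to Eq. (3) a spin-independent pair potential $c_0u(\mathbf r)$, with $u\ge0$ bounded and of finite range. Fix $\epsilon$, $n>\bar n$ and $k_0$. For all sufficiently small $c_0>0$, Eq. (6) still holds with half its right-hand side.

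An uncondensed HFB state has only $O(k_0)V$ atoms in these modes. Taking $k_0$ small, we see that the predicted paired state also fails on an interval of positive $c_0$. This interval depends on $k_0$, so the argument does not prove condensation at fixed $c_0>0$.

*Conclusions.—* The instabilities of the normal spinor gas do not lead to uncondensed ordered phases in HFB theory, for any spin or channel. At $c_0=0$ the absence of a paired phase holds for the many-body Hamiltonian itself, and Eq. (7) replaces the RPA-X transition temperature.

The exact results have limits. They concern the two ends of the stability range, and the ferromagnetic end only for a classical field. Theorem 2 does not exclude a normal nematic. Theorem 3 is a weak-coupling limit at fixed interaction range. For general $c_2/c_0$, our conclusion rests on HFB theory.

## Supplementary materials

We use units $T=2m=1$. The letter $C$ denotes constants that may change from line to line.

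*Structure of the HFB free energy.—* Let $J$ represent multiplication of the field by $i$. The local covariance $\Gamma_{ij}=\langle:\!\phi_i\phi_j\!:\rangle$ is the sum over Matsubara frequencies $\omega_n$ of

$$\int\frac{d^3k}{(2\pi)^3}\,(k^2+M+\omega_nJ)^{-1}.$$

The $n=0$ term gives a constant minus $M^{1/2}/4\pi$. Expand the other terms in powers of $M$. The zeroth and first orders are finite after normal ordering and the usual subtraction that replaces bare couplings by scattering lengths. Order $j\ge2$ is bounded by $\|M\|^j\sum_{n\ne0}\int(k^4+\omega_n^2)^{-(j+1)/2}$, and these terms are summable for $\|M\|<2\pi$. Hence

$$\Gamma=\Gamma_c-M^{1/2}/4\pi+A(M),\tag{A1}$$

where $A$ is analytic and $A(0)=0$.

The HFB potential is

$$\Omega=\Omega_0(M)+\tfrac12\langle M_0-M,\Gamma\rangle+E(\Gamma).$$

Here $d\Omega_0=\frac12\langle\Gamma,dM\rangle$, the matrix $M_0$ contains $\mu$ and the Zeeman terms, and $E$ is the quadratic form given by Wick's theorem.

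Put $X=4\pi(\Gamma_c-\Gamma)$ and $K=M^{1/2}$, so that $X=K-4\pi A(K^2)$. By the inverse function theorem, $K=X+O(X^2)$ is analytic in a full neighborhood of $X=0$ in the space of symmetric matrices. The gradient of $8\pi\Omega$ is then

$$\mathcal G(X)=K(X)^2+\mathcal VX-R,\qquad K(X)^2=X^2+O(X^3),$$

which is Eq. (2).

*Uniqueness of the stable solution.—* Write $|X|^2=\langle X,X\rangle$. By choosing $\delta$ small we may assume $|X|\le\eta$ and $\|\mathcal V\|\le\eta$, with $\eta$ as small as we wish. The Hessian $\mathcal H=\mathcal G'$ and the higher derivatives obey

$$\|\mathcal H\|\le C\eta,\qquad\mathcal G''[D,D]=2D^2+O(\eta)|D|^2,\qquad\mathcal G'''=O(1),\tag{A2}$$

with constants depending only on $d$.

Suppose $X_0$ and $X_1=X_0+D$ are stable solutions, with Hessians $\mathcal H_0$ and $\mathcal H_1$. Since $\mathcal G$ vanishes at both points, the trapezoid rule along the segment joining them gives

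$$(\mathcal H_0+\mathcal H_1)D=O(|D|^3).$$

Both Hessians are nonnegative, so $\langle D,\mathcal H_iD\rangle=O(|D|^4)$ for each $i$. Therefore

$$|\mathcal H_iD|^2\le\|\mathcal H_i\|\,\langle D,\mathcal H_iD\rangle=O(\eta)|D|^4.$$

On the other hand, Eq. (A2) gives $(\mathcal H_1-\mathcal H_0)D=2D^2+O(\eta)|D|^2$, and $|D^2|\ge|D|^2/\sqrt d$. For small $\eta$ these estimates force $D=0$. Symmetries act on $M$ by orthogonal conjugation and map stable solutions to stable solutions. This proves Theorem 1(i).

For (ii), let $\mathcal HD=0$ with $|D|=1$. Displace $X$ by $\pm tD+t^2Y$ and average over the sign. The change in $8\pi\Omega$ is

$$t^4\Big[\tfrac12\langle Y,\mathcal HY\rangle+\langle Y,D^2\rangle+O(\eta)|Y|+O(1)\Big]+O(t^5).$$

Take $Y=-D^2/C\eta$, with $C$ from Eq. (A2). The bracket is at most $-1/(2Cd\eta)+O(1)$, which is negative for small $\eta$. ∎

*Positive determinant.—* In the Cartesian basis, $(S^a)_{bc}=-i\varepsilon_{abc}$ and $h$ is real. Divide imaginary time into $\nu$ slices. Let $\boldsymbol\xi_1,\dots,\boldsymbol\xi_\nu$ be independent centered Gaussian fields with covariance $\delta_{ab}v(\mathbf r-\mathbf r')/\nu$, and let $\mathbb E$ denote their average. Define

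$$U=\prod_{j=1}^\nu e^{-h/\nu}R_j,\qquad R_j(\mathbf r)=e^{i\boldsymbol\xi_j(\mathbf r)\cdot\mathbf S}\in SO(3).$$

If $W$ is the interaction in Eq. (3), then $\mathbb E\,R_j^{\otimes N}=1-W/\nu+O(\nu^{-2})$ in operator norm. Since $W$ is bounded at fixed $N$, Trotter's formula gives $\mathbb E\,U^{\otimes N}\to e^{-H_N}$ in trace norm.

The $R_j$ are unitary, so Hölder's inequality for traces gives

$$\|U\|\le1,\qquad|{\rm tr}\,U^\ell|\le{\rm tr}\,e^{-\ell h}.\tag{A3}$$

It also bounds the trace norm in each $N$-boson sector by the ideal-gas partition function. For $z=e^\mu<1$ we may therefore sum over $N$:

$$Z=\lim_{\nu\to\infty}\mathbb E\,Z_\xi,\qquad Z_\xi=\det(1-zU)^{-1}=\exp\sum_{\ell\ge1}\frac{z^\ell}\ell\,{\rm tr}\,U^\ell.\tag{A4}$$

Because $U$ is real, $Z_\xi>0$. Thus $\mathbb E_P[\,\cdot\,]=\mathbb E[Z_\xi\,\cdot\,]/\mathbb EZ_\xi$ defines a probability measure $P$. Wick's theorem at fixed $\xi$ gives

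$$\gamma^{(k)}=\lim_{\nu\to\infty}\mathbb E_P\sum_\pi\pi\,G^{\otimes k},\qquad G=zU(1-zU)^{-1},$$

where $\pi$ runs over permutations of $k$ particles. Since $\|G\|\le z/(1-z)$, Eq. (4) follows.

*Instability for $\mu>0$.—* Let $u_\alpha$ be the real modes of the box. Put a coherent state of $\mathcal N$ atoms in the lowest mode $u_1$, in a Cartesian component of lowest Zeeman energy. In the other two components, squeeze the first $\alpha_0$ modes so that the quadrature $p_\alpha=(a_\alpha-a_\alpha^\dagger)/i\sqrt2$ has a small variance. Leave the remaining modes empty.

To leading order the two transverse spin densities are $\pm\sqrt{2\mathcal N}\,u_1\sum_\alpha u_\alpha p_\alpha$. Hence

$$\langle W\rangle=2\mathcal N\sum_\alpha w_\alpha\langle p_\alpha^2\rangle+o(\mathcal N),\qquad w_\alpha=\int u_1u_\alpha\,\big[v*(u_1u_\alpha)\big]\ge0.$$

Completeness gives $\sum_\alpha w_\alpha=v(0)<\infty$. So $\langle W\rangle/\mathcal N$ is arbitrarily small if $\alpha_0$ is large and the squeezing is strong. The one-body energy is $3\pi^2V^{-2/3}\mathcal N+O(1)$.

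A large box therefore holds arbitrarily many atoms at arbitrarily small energy per atom. Thus $Z=\infty$ for $\mu>0$, which completes Theorem 2. ∎

We record a consequence. For stable finite-range interactions with hard walls, the following facts are standard [16]. The free energy density $f(n)$ exists and is convex. It is the infimum over arrays of separated finite boxes. The pressure is $p(\mu)=\sup_n[\mu n-f(n)]$.

Our trial state shows that $\lim_{n\to\infty}f(n)/n\le0$, so $f$ is nonincreasing. Negative slopes of $f$ occur only for $n\le n_*=\lim_{\mu\uparrow0}p'(\mu)$. Hence

$$f(n)=-p(0^-)\qquad\text{for }n>n_*.\tag{A5}$$

*Single loops at weak coupling.—* Now set $q=0$, replace $v$ by $\epsilon v$, and write $\rho_\ell=(4\pi\ell)^{-3/2}$. Constants may depend on $v$, but not on $\epsilon$, $\mu$, $\nu$ or $V$. The Feynman-Kac formula gives

$$Y_\ell\equiv{\rm tr}\,e^{-\ell h}-{\rm tr}\,U^\ell=\int dW_\ell(\omega)\,(3-{\rm tr}R_\omega)\ge0.\tag{A6}$$

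Here $dW_\ell$ is the measure on Brownian loops of duration $\ell$ inside the box, and $R_\omega$ is the ordered product of the $\ell\nu$ rotations met along the loop. Under $dW_\ell$, the position at any time has density at most $\rho_\ell$.

Let $y_\ell$ be the limit of $\mathbb EY_\ell/V$ as $\nu\to\infty$ and then $V\to\infty$. Then $y_\ell=3\rho_\ell(1-\overline w)$. The bar averages over a free loop, and $w(\omega)=\lim_\nu\mathbb E\,{\rm tr}R_\omega/3$ satisfies $|w|\le1$. Expanding in $\epsilon$,

$$w=\sum_{k\ge0}\frac{(-\epsilon/2)^k}{k!}\int dQ_1\cdots dQ_k\;\tau.$$

Each integration is over a chord joining loop times $s$ and $s+j$ modulo $\ell$, with $j=0,\dots,\ell-1$. Its measure is $dQ=v(\omega(s)-\omega(s+j))\,ds$. The factor $\tau$ is one third of the ordered spin trace, with $S^a$ inserted at both ends of each chord and summed over $a$.

Always $|\tau|\le3^k$. If no chords cross, $\tau=2^k$, because $\mathbf S^2=2$. Let $Q$ be the total mass of $dQ$, let $|Q|$ be its total variation, and let $Q_\times$ be the absolute mass of crossing pairs. The series gives

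$$|1-w|\le C\epsilon|Q|,\qquad|w-e^{-\epsilon Q}|\le C\epsilon^2Q_\times\,e^{3\epsilon|Q|/2}.\tag{A7}$$

Call $b=\min(j,\ell-j)$ the span of a chord. For $b\ge1$, the displacement across the chord has a Gaussian density bounded by $Cb^{-3/2}$. This has three consequences.

1. The mean of $|Q|$ is at most $C\ell$, and chords of span above $b_0$ contribute at most $C\ell b_0^{-1/2}$ to it.
2. Pairs of chords with spans at most $b_0$ contribute only $O(\ell)$ to $Q_\times$ at fixed $b_0$. With item 1, $Q_\times/\ell^2\to0$ in probability.
3. The loop is a Brownian motion minus a drift of order $\ell^{-1/2}$. The ergodic theorem at each fixed span, together with item 1, gives convergence in probability:

$$Q/\ell\to\sigma\equiv v(0)+2\sum_{j\ge1}\rho_j\int d\mathbf r\,v(\mathbf r)\,e^{-r^2/4j}=\Sigma/\epsilon.$$

Equation (A7) and $|w|\le1$ now give

$$0\le y_\ell\le C\min(\epsilon\ell^{-1/2},\ell^{-3/2}),\tag{A8}$$

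and $\overline w\to e^{-\sigma x}$ when $\epsilon\to0$ with $\epsilon\ell\to x$. By dominated convergence,

$$\sum_\ell y_\ell=\frac{3\sqrt\epsilon}{(4\pi)^{3/2}}\int_0^\infty\frac{1-e^{-\sigma x}}{x^{3/2}}\,dx+o(\sqrt\epsilon)=\frac{3\sqrt\Sigma}{4\pi}+o(\sqrt\epsilon).\tag{A9}$$

*Critical density.—* The physical average is $\mathbb E_P$, so we must show that the weight $Z_\xi$ barely changes $Y_\ell$.

Let $R$ be a rotation by an angle $\theta$, and let $B$ generate rotations at unit rate about any axis. Then

$$|{\rm tr}RB|\le2|\sin\theta|\le2\sqrt{3-{\rm tr}R}.$$

A change $\delta\boldsymbol\xi$ changes a rotation by an angle at most $|\delta\boldsymbol\xi|$. Varying the $\ell\nu$ factors in Eq. (A6) and applying the Cauchy-Schwarz inequality gives

$$|\delta Y_\ell|\le2\sqrt{\ell\nu Y_\ell}\,\Big(\ell\rho_\ell\sum_j\|\delta\boldsymbol\xi_j\|_2^2\Big)^{1/2}.$$

The covariance of each $\boldsymbol\xi_j$ has operator norm at most $\epsilon\|v\|_1/\nu$. Hence $\sqrt{Y_\ell}$ is a Lipschitz function of the underlying standard Gaussian variables, with constant $\lambda_\ell=C\epsilon^{1/2}\ell^{1/4}$ independent of $V$ and $\nu$.

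For a function $F$ with Lipschitz constant $\lambda$, Gaussian concentration [17] states that $\mathbb E\,e^{t(F-\mathbb EF)}\le e^{t^2\lambda^2/2}$. Averaging over a Gaussian $t$ gives $\mathbb E\,e^{(F-\mathbb EF)^2/4\lambda^2}\le\sqrt2$.

Let $\mathcal S$ be the relative entropy of $P$ with respect to the Gaussian measure. The inequality $\mathbb E_Pg\le\mathcal S+\ln\mathbb E\,e^g$ yields

$$\mathbb E_P(F-\mathbb EF)^2\le4\lambda^2(\mathcal S+1).$$

The same bound holds for $\mathbb E$. Taking $F=\sqrt{Y_\ell}$ and using the triangle inequality,

$$\Big|\sqrt{\mathbb E_PY_\ell}-\sqrt{\mathbb EY_\ell}\Big|\le4\lambda_\ell\sqrt{\mathcal S+1}.$$

Pass to any subsequence, first in $\nu$ and then in $V$, along which $\mathbb E_PY_\ell/V\to\tilde y_\ell$ and $\mathcal S/V\to s$. Both quantities are bounded by Eq. (A3). Using Eq. (A8), we obtain

$$y_\ell-\tilde y_\ell\le C\epsilon\sqrt s,\qquad|y_\ell-\tilde y_\ell|\le C\epsilon\sqrt s+C\epsilon\ell^{1/2}s.\tag{A10}$$

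Jensen's inequality closes the estimate:

$$\mathcal S=\mathbb E_P\ln Z_\xi-\ln\mathbb EZ_\xi\le\sum_\ell\frac{z^\ell}\ell\big(\mathbb EY_\ell-\mathbb E_PY_\ell\big).$$

Use Eq. (A10) for $\ell\le L=\epsilon^{-4/3}$, and Eq. (A3) for longer loops. This gives $s\le C\epsilon|\ln\epsilon|\sqrt s+C\epsilon^2$, and therefore $s\le C\epsilon^2\ln^2\epsilon$.

The density is the limit of $\mathbb E_P\,{\rm tr}\,G/V$, namely $\sum_\ell z^\ell(3\rho_\ell-\tilde y_\ell)$. Splitting this sum at the same $L$ gives

$$n(\mu)=\sum_\ell z^\ell(3\rho_\ell-y_\ell)+O(\epsilon^{2/3}|\ln\epsilon|),\tag{A11}$$

uniformly in $\mu<0$. Letting $z\uparrow1$ and using Eq. (A9) and $\Lambda^2=4\pi$ proves Theorem 3(i). ∎

*Condensation.—* Let $\Pi$ project onto modes with $h>k_0^2$, and let $N_\Pi$ count the atoms in them. Put $h_t=h-t\Pi$ with $0<t\le k_0^2/2$. This operator is real and satisfies $h_t\ge h/2$, so the representation (A4) holds with a corresponding $U_t$. Hölder's inequality, applied directly and then after replacing one factor at a time, gives

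$$|{\rm tr}\,U_t^\ell|\le CV\ell^{-3/2},\qquad|{\rm tr}\,U_t^\ell-{\rm tr}\,U^\ell|\le CtV\ell^{-1/2}.$$

Repeat the preceding section for the measure weighted by $\det(1-zU_t)^{-1}$. Keep the original functions $Y_\ell$, for which Eq. (A10) holds under any measure. The first bound above controls $\ell>L$. The second adds errors from $\ell\le L$ that vanish as $t\to0$ at fixed $\epsilon$.

For small $t$ and all $\mu<0$, the limiting grand-canonical density is therefore at most

$$\bar n=n_*+C\epsilon^{2/3}|\ln\epsilon|,$$

where $C$ is independent of $k_0$. Convexity in $t$ and $N_\Pi\le N$ then give

$$\limsup_{V\to\infty}V^{-1}\ln Z(\mu,h_t)\le p(\mu)+t\bar n.$$

In the canonical ensemble, the Peierls-Bogoliubov inequality gives

$$t\langle N_\Pi\rangle\le\ln Z_N(h_t)-\ln Z_N(h)\le\ln Z(\mu,h_t)-\mu N-\ln Z_N(h).$$

Divide by $V$, take $V\to\infty$, and then let $\mu\uparrow0$. For $n>\bar n$, Eq. (A5) yields

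$$t\limsup\langle N_\Pi\rangle/V\le t\bar n+p(0^-)+f(n)=t\bar n.$$

This proves Theorem 3(ii). ∎

Adding the repulsion $c_0u$ lowers $Z_N(h_t)$ and raises $f(n)$ by some $\Delta f$. The last bound becomes $\limsup\langle N_\Pi\rangle/V\le\bar n+\Delta f/t$. Since $f$ is an infimum of finite-box free energies, each continuous in $c_0$, we have $\Delta f\to0$ as $c_0\downarrow0$. This proves the statement about small $c_0$.

*Classical field at $c_2=-c_0$.—* For a classical Cartesian field, $n^2-\mathbf S^2=|\psi\cdot\psi|^2$. The weight is therefore

$$\exp\Big[-\int\psi^\dagger(h-\mu)\psi-\frac{c_0}2\int|\psi\cdot\psi|^2\Big],$$

with finitely many modes in a periodic box.

Consider fields within distance $1/x$ of the uniform field $x(1,i,0)$. As $x\to\infty$, their interaction energy stays bounded and their volume shrinks only as a power of $x$. For $q\le0$ their weight is of order $e^{2\mu Vx^2}$. The integral thus diverges for $\mu>0$.

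For $\mu<0$, write the interaction factor as the average of $\exp(i\,{\rm Re}\int\Delta^*\,\psi\cdot\psi)$ over a complex Gaussian field $\Delta$. At fixed $\Delta$ the three Cartesian components decouple. In real coordinates, component $a$ has action

$$\tfrac12\phi_a^T(h_a+iB)\phi_a.$$

Here $h_a\ge k^2-\mu>0$ commutes with $J$, while $B$ is real symmetric and anticommutes with $J$. The eigenvalues of $B_a=h_a^{-1/2}Bh_a^{-1/2}$ therefore come in pairs $\pm b$. The Gaussian integral is proportional to $\prod_{b>0}(1+b^2)^{-1/2}$, so $\Delta$ has a positive weight.

The covariance at fixed $\Delta$ is $C_a=h_a^{-1/2}(1+iB_a)^{-1}h_a^{-1/2}$. Since $\|(1+iB_a)^{-1}\|\le1$, Hölder's inequality bounds its Hilbert-Schmidt norm:

$$\|C_a\|_2^2\le\|h_a^{-1}\|_2^2\le2\sum_{\mathbf k}(k^2-\mu)^{-2}.$$

Finally, $S^c_{\rm tot}=\pm\phi_a^TJ\phi_b$, with $a,b,c$ distinct. Its second moment at fixed $\Delta$ is ${\rm tr}(J^TC_aJC_b)$, whose modulus is at most $\|C_a\|_2\|C_b\|_2$. Averaging over the positive weight of $\Delta$ gives Eq. (8). ∎
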